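\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}

\begin{document}

\title{A short proof of the existence criteria for linear SPDEs with harmonizable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Balan's two-sided estimate for the linear wave equation with harmonizable noise, and of the resulting necessary and sufficient condition for the existence of a random field solution. One integration by parts expresses the truncated Fourier transform of the Green function as a sum of two terms, whose imaginary parts have the same sign to the right of the resonant frequency. The upper and lower bounds both follow from this identity, at all spatial frequencies at once. We include short proofs of the general existence criterion and of the parabolic result, with a necessary correction to the lower bound in the latter.
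\end{abstract}

\section{Introduction}

For a noise which is white in time and homogeneous in space, Dalang \cite{dalang99} showed that the linear heat and wave equations have random field solutions under one and the same condition on the spatial spectral measure $\mu$. Balan and Tudor \cite{BT10} found that the two conditions separate when the noise is fractional in time, with index $H>1/2$. Balan \cite{B11} then treated the much larger class of harmonizable noises, which need not be Gaussian and whose temporal spectral measure $\nu$ need not be a power. See also the journal article \cite{B12}. All our comparisons and statement numbers refer to the text of \cite{B11}.

In \cite{B11}, the existence problem is first reduced to the $\mu$-integrability of a function $N_t(\xi)$, and the main work is to estimate this function. For the operator $\frac{\partial^2}{\partial t^2}+(-\Delta)^{\beta/2}$, with $a=|\xi|^{\beta/2}$ and $b=\sqrt{1+a^2}$, the result (Theorem 6.2 of \cite{B11}) is that
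\begin{equation}
\label{main-estimate}
N_t(\xi)=\int_{\bR}\left|\int_0^t e^{-i\tau s}\,\frac{\sin(as)}{a}\,ds\right|^2\nu(d\tau)
\ \asymp\ \frac1b\int_{\bR}\frac{\nu(d\tau)}{(|\tau|+b)^2},
\end{equation}
uniformly in $\xi$, provided that $\nu$ has a sufficiently regular monotone density. The proof there consists of five lemmas. The upper bound uses three ranges of $\tau$ and two ranges of $a$. The lower bound subtracts a tail estimate from Plancherel's identity, with different cut-offs for increasing and decreasing densities, and needs another argument when $a$ is small.

Several related results concern fractional noise in time. Liu, Hu and Wang \cite{LHW} study the wave equation for $H\geq 1/2$, using the asymptotics of a hypergeometric function. Chen, Lee and Xia \cite{CLX} allow fractional time derivatives, also for $H\geq 1/2$. Alessa, Alshehri, Majdoub and Mliki \cite{AAMM} cover all $H\in(0,1)$ by a scaling argument, for time derivatives of order less than $2$. For the heat equation with a general Gaussian noise, see \cite{HLT}.

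Our purpose is to prove (\ref{main-estimate}) in its full generality from a single identity, relation (\ref{identity}) below. The modulus of this identity gives the upper bound. Its imaginary part gives the inequality
\begin{equation}
\label{key}
\left|\int_0^t e^{-i\tau s}\,\frac{\sin(as)}{a}\,ds\right|\ \geq\ \frac{1-\cos((\tau-a)t)}{\tau^2-a^2},\qquad \tau>a\geq0,
\end{equation}
and the lower bound follows by integrating over one interval of fixed length. Neither Plancherel's theorem nor a distinction between small and large $a$ is needed.

The integral in (\ref{key}) is elementary, and its modulus was computed in \cite{BT10}. The factorization $\partial_s^2+a^2=(\partial_s-ia)(\partial_s+ia)$, which underlies (\ref{identity}), is classical. From \cite{B11} we keep the elementary bound for the right-hand side of (\ref{main-estimate}) and the idea of isolating the region where $\tau$ is comparable to $a$. The simplification comes from the sign observation (\ref{key}), which we have not found in the literature, and from pointwise bounds that hold uniformly down to $a=0$.

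Section \ref{equations-section} recalls the setting and proves the general existence criterion. Section \ref{parabolic-section} treats the parabolic equation. Section \ref{hyperbolic-section} contains the proof of (\ref{main-estimate}), which is independent of the other sections. No result of \cite{B11} is assumed.

We end with the notation. The Fourier transform is $\cF\varphi(\xi)=\int e^{-i\xi\cdot x}\varphi(x)dx$. The symbols $\cD_{\bC}$ and $\cS_{\bC}$ stand for the complex test functions and Schwartz functions on $\bR^{d+1}$. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ depending only on $t$ and $\nu$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\section{Equations with harmonizable noise}
\label{equations-section}

Let $\Pi$ be a symmetric tempered measure on $\bR^{d+1}$. Let $\cM$ be a centered complex random measure with orthogonal increments and control measure $\Pi$, such that $\cM(-A)=\overline{\cM(A)}$. Thus $f\mapsto\int f\,d\cM$ is a linear isometry from $L^2_{\bC}(\Pi)$ into the centered variables of $L^2_{\bC}(\Omega)$, and $\int f\,d\cM$ is real if $f(-\,\cdot)=\overline f$ (see \cite{yaglom87}). The {\em harmonizable noise} is
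$$X(\varphi)=\int_{\bR^{d+1}}\cF\varphi\,d\cM,\qquad \varphi\in\cD_{\bC}.$$
In \cite{B11}, the measure $\cM$ is written as $(-i\tau)\prod_{j}(-i\xi_j)\widetilde{\cM}(d\tau,d\xi)$. The map $X$ extends isometrically to the completion $\cH$ of $\cD_{\bC}$ for the norm $\|\cF\varphi\|_{L^2(\Pi)}$.

Suppose that $g(s,\cdot)\in\cS'(\bR^d)$ and that $\cF g(s,\cdot)(\xi)$ is a function, jointly measurable in $(s,\xi)$ and integrable in $s$ for each $\xi$. By Fubini's theorem,
$$\widehat g(\tau,\xi)=\int_{\bR}e^{-i\tau s}\cF g(s,\cdot)(\xi)ds$$
is measurable. As in the proof of Theorem 3.4 of \cite{B11}, the statement $g\in\cH$ means that $\int|\widehat g-\cF\varphi_n|^2d\Pi\to0$ for some $\varphi_n\in\cD_{\bC}$. In that case $X(g)=\lim_n X(\varphi_n)=\int\widehat g\,d\cM$.

Consider the equation
\begin{equation}
\label{spde}
Lu(t,x)=\dot X(t,x),\qquad t>0,\ x\in\bR^d,
\end{equation}
with deterministic initial data. Let $w$ solve $Lw=0$ with these data, let $G$ be the real fundamental solution of $L$, and put $g_{tx}(s,y)=1_{[0,t]}(s)G(t-s,x-y)$. If $g_{tx}\in\cH$ for all $t>0$ and $x\in\bR^d$, then $u(t,x)=w(t,x)+X(g_{tx})$ is called the {\em random field solution} of (\ref{spde}).

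We assume that $G(s,\cdot)\in\cS'(\bR^d)$ and that $H_\xi(s)=\cF G(s,\cdot)(\xi)$ is a jointly measurable function, integrable in $s$ over each interval $[0,t]$. Since $G$ is real, we take $H_{-\xi}=\overline{H_\xi}$. Set
$$F_t(\tau,\xi)=\int_0^te^{-i\tau s}H_\xi(s)ds,\qquad I_t=\int_{\bR^{d+1}}|F_t|^2d\Pi.$$

The next statement is Theorem 4.2 of \cite{B11}. The density argument in its proof is standard, and is used in \cite{jolis10} and in Lemma 3.3 of \cite{B11}.

\begin{theorem}
\label{general-th}
A random field solution of (\ref{spde}) exists if and only if $I_t<\infty$ for every $t>0$. It is then given by
\begin{equation}
\label{solution}
u(t,x)=w(t,x)+\int_{\bR^{d+1}}e^{-i\tau t-i\xi\cdot x}\,\overline{F_t(\tau,\xi)}\,\cM(d\tau,d\xi).
\end{equation}
Its mean is $w$, its variance is $I_t$, and
$${\rm Cov}(u(t,x),u(s,y))=\int_{\bR^{d+1}}e^{-i\tau(t-s)-i\xi\cdot(x-y)}\,\overline{F_t}\,F_s\,d\Pi.$$
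In particular, $(u-w)(t,\cdot)$ is stationary, with spectral measure $B\mapsto\int_{\bR\times B}|F_t|^2d\Pi$.
\end{theorem}

\noindent {\bf Proof:} The space $\cF(\cD_{\bC})$ is dense in $\cS_{\bC}$. The natural map $\cS_{\bC}\to L^2_{\bC}(\Pi)$ is continuous because $\Pi$ is tempered, and has dense range because $\Pi$ is locally finite. So $\cF(\cD_{\bC})$ is dense in $L^2_{\bC}(\Pi)$, and $g\in\cH$ if and only if $\widehat g\in L^2_{\bC}(\Pi)$. Now
$$\widehat g_{tx}(\tau,\xi)=e^{-i\xi\cdot x}\int_0^te^{-i\tau s}\,\overline{H_\xi(t-s)}\,ds=e^{-i\tau t-i\xi\cdot x}\,\overline{F_t(\tau,\xi)}.$$
This gives the criterion and (\ref{solution}). The integral in (\ref{solution}) is real and centered, and the remaining assertions follow from the isometry. $\Box$

\vspace{3mm}

From now on $\Pi=\nu\times\mu$, where $\mu$ is a symmetric tempered measure on $\bR^d$, and $\nu$ is a non-zero symmetric measure on $\bR$ with $K:=\int(1+\tau^2)^{-1}\nu(d\tau)<\infty$. By Tonelli's theorem,
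\begin{equation}
\label{def-Nt}
I_t=\int_{\bR^d}N_t(\xi)\mu(d\xi),\qquad\mbox{where}\quad N_t(\xi)=\int_{\bR}|F_t(\tau,\xi)|^2\nu(d\tau).
\end{equation}
We write $\Psi(\xi)=|\xi|^\beta$, with $\beta>0$. The estimates below use only that $\Psi\geq0$.

\section{A parabolic equation}
\label{parabolic-section}

Let $L=\frac{\partial}{\partial t}+(-\Delta)^{\beta/2}$, so that $H_\xi(s)=e^{-s\Psi(\xi)}$. Define
$$P(\xi)=\int_{\bR}\frac{\nu(d\tau)}{\tau^2+[1+\Psi(\xi)]^2},\qquad k_t(\tau)=\left|\int_0^te^{-i\tau s}ds\right|^2,\qquad V(t)=\int_{\bR}k_t\,d\nu.$$

\begin{theorem}
\label{parabolic-th}
For all $t>0$ and $\xi\in\bR^d$,
$$\min\{(1-e^{-t})^2,\ e^{-t}V(t)/K\}\,P(\xi)\leq N_t(\xi)\leq(t+2)^2P(\xi).$$
Moreover, $V(t)>0$ for all small $t>0$. Hence (\ref{spde}) has a random field solution if and only if $\int P\,d\mu<\infty$.
\end{theorem}

\begin{remark}
{\rm Theorem 5.1 of \cite{B11} asserts the lower bound with a positive constant for every $t$. Since $N_t(0)=V(t)$, this is impossible when $V(t)=0$, which happens for $\nu=\delta_{2\pi/t}+\delta_{-2\pi/t}$. Theorem \ref{parabolic-th} gives that bound for exactly those $t$ for which it is true. This includes all $t$ when $\nu$ has a density. The existence criterion is unaffected.}
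\end{remark}

\noindent {\bf Proof of Theorem \ref{parabolic-th}:} Put $a=\Psi(\xi)$ and $F=F_t(\tau,\xi)$. Then $|F|\leq t$ and $(a+i\tau)F=1-e^{-(a+i\tau)t}$. Hence $|1+a+i\tau|\,|F|\leq t+2$, which is the upper bound.

For the lower bound, we use
$$(a^2+\tau^2)|F|^2=(1-e^{-at})^2+e^{-at}\tau^2k_t(\tau).$$
If $a\geq1$, the first term gives $N_t(\xi)\geq(1-e^{-t})^2P(\xi)$. If $a\leq1$, note that
$$(1-e^{-at})^2=4e^{-at}\sinh^2(at/2)\geq e^{-at}a^2t^2\geq e^{-at}a^2k_t(\tau).$$
So $|F|^2\geq e^{-t}k_t(\tau)$, also when $a=\tau=0$, and $N_t(\xi)\geq e^{-t}V(t)\geq e^{-t}V(t)P(\xi)/K$.

Finally, choose $r>0$ with $\nu([-r,r])>0$. For $t<2\pi/r$ we have $k_t>0$ on $[-r,r]$, so $V(t)>0$. The last assertion follows from Theorem \ref{general-th} and (\ref{def-Nt}). $\Box$

\section{A hyperbolic equation}
\label{hyperbolic-section}

Let $L=\frac{\partial^2}{\partial t^2}+(-\Delta)^{\beta/2}$. In this section,
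$$a=\sqrt{\Psi(\xi)},\qquad b=\sqrt{1+\Psi(\xi)},\qquad h(s)=H_\xi(s)=\frac{\sin(as)}{a},$$
with $h(s)=s$ if $a=0$. Observe that $\max(1,a)\leq b\leq1+a$. We suppose that $\nu(d\tau)=\eta(|\tau|)d\tau$, and consider the hypotheses of \cite{B11}:
\begin{itemize}
\item[(C)] for each $\lambda>0$ there is $C_\lambda$ such that $\eta(\lambda\tau)\leq C_\lambda\eta(\tau)$ for all $\tau>0$;
\item[(C1)] $\eta$ is non-increasing, and for each $r>0$ there is $D_r$ such that $\int_0^x\eta(\tau)d\tau\leq D_r\,x\,\eta(x)$ for all $x\geq r$;
\item[(C2)] $\eta$ is non-decreasing, and for each $r>0$ there is $D_r$ such that $\int_x^\infty\tau^{-2}\eta(\tau)d\tau\leq D_r\,\eta(x)/x$ for all $x\geq r$.
\end{itemize}

The following result comprises Theorem 6.2 and Corollary 6.9 of \cite{B11}.

\begin{theorem}
\label{hyperbolic-th}
Assume (C), together with (C1) or (C2), and let
$$N(\xi)=\frac1b\int_{\bR}\frac{\nu(d\tau)}{(|\tau|+b)^2}.$$
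Then for each $t>0$, uniformly in $\xi\in\bR^d$,
$$N_t(\xi)\asymp N(\xi)\asymp\frac{\eta(b)}{b^2}.$$
Hence (\ref{spde}) has a random field solution if and only if $\int N\,d\mu<\infty$, or equivalently
$$\int_{\bR^d}\frac{\eta(\sqrt{1+\Psi(\xi)})}{1+\Psi(\xi)}\,\mu(d\xi)<\infty.$$
\end{theorem}

The proof rests on two pointwise bounds for $F(\tau)=\int_0^te^{-i\tau s}h(s)ds$.

\begin{lemma}
\label{kernel-lemma}
For every $a\geq0$,
\begin{align}
\label{upper}
|F(\tau)|&\lesssim\frac1{\tau+b}\left(\frac1{1+|\tau-b|}+\frac1b\right),&&\tau\geq0,\\
\label{lower}
|F(a+y)|&\geq\frac{1-\cos(yt)}{y(y+2a)},&&y>0.
\end{align}
\end{lemma}

\noindent {\bf Proof:} Let $y=\tau-a$. Since $h'(s)+iah(s)=e^{ias}$,
$$\frac{d}{ds}\big(e^{-i\tau s}h(s)\big)=e^{-iys}-i(\tau+a)e^{-i\tau s}h(s).$$
Integrating over $[0,t]$ and multiplying by $e^{iyt}$, we get
\begin{equation}
\label{identity}
i(\tau+a)e^{iyt}F(\tau)=\int_0^te^{iys}ds-e^{-iat}h(t).
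\end{equation}

On $[0,t]$ we have $b^2h(s)^2=h(s)^2+\sin^2(as)\leq t^2+1$, so $|h(t)|$ and $|F(\tau)|$ are $\lesssim1/b$. The integral in (\ref{identity}) has modulus at most $\min(t,2/|y|)\lesssim(1+|\tau-b|)^{-1}$, because $|b-a|\leq1$. Since $(\tau+b)|F(\tau)|\leq(\tau+a)|F(\tau)|+|F(\tau)|$, this proves (\ref{upper}).

For $y>0$, the imaginary part of the right-hand side of (\ref{identity}) is
$$\frac{1-\cos(yt)}{y}+a\,h(t)^2\ \geq\ \frac{1-\cos(yt)}{y}.$$
The left-hand side has modulus $(y+2a)|F(a+y)|$, which proves (\ref{lower}). $\Box$

\vspace{3mm}

\noindent {\bf Proof of Theorem \ref{hyperbolic-th}:} As $h$ is real, $N_t(\xi)=2\int_0^\infty|F(\tau)|^2\eta(\tau)d\tau$. For fixed $0<p<q$, we have
\begin{equation}
\label{flat}
\eta(\tau)\asymp\eta(b)\qquad\mbox{if}\quad pb\leq\tau\leq qb,
\end{equation}
with constants depending on $p$ and $q$. Indeed, $\eta(\tau)$ lies between $\eta(pb)$ and $\eta(qb)$, and both are comparable to $\eta(b)$ by (C). Let $J=[b/2,3b/2]$.

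{\em (a) The size of $N(\xi)$.} We have
$$\frac{\eta(b)}{b^2}\lesssim\frac1b\int_J\frac{\eta(\tau)\,d\tau}{(\tau+b)^2}\leq N(\xi)\leq\frac2{b^3}\int_0^b\eta(\tau)d\tau+\frac2b\int_b^\infty\frac{\eta(\tau)}{\tau^2}d\tau\lesssim\frac{\eta(b)}{b^2}.$$
The first inequality is (\ref{flat}). In the last one, (C1) or (C2) with $r=1$ bounds one of the two integrals, and $\eta(\tau)\leq\eta(b)$ in the other.

{\em (b) The upper bound.} Outside $J$, the bracket in (\ref{upper}) is at most $3/b$. On $J$ we use (\ref{flat}). Thus
$$N_t(\xi)\lesssim\frac{\eta(b)}{b^2}\int_J\frac{d\tau}{(1+|\tau-b|)^2}+\frac1{b^2}\int_0^\infty\frac{\eta(\tau)\,d\tau}{(\tau+b)^2}\lesssim\frac{\eta(b)}{b^2}+\frac{N(\xi)}b\lesssim\frac{\eta(b)}{b^2}.$$

{\em (c) The lower bound.} Let $\pi/(2t)\leq y\leq\pi/t$. Then $1-\cos(yt)\geq1$ and $y(y+2a)\lesssim b$, so $|F(a+y)|\gtrsim1/b$ by (\ref{lower}). Also $a+y\asymp a+1\asymp b$, so $\eta(a+y)\asymp\eta(b)$ by (\ref{flat}). Therefore
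$$N_t(\xi)\geq\int_{\pi/(2t)}^{\pi/t}|F(a+y)|^2\,\eta(a+y)\,dy\gtrsim\frac{\eta(b)}{b^2}.$$

The existence criterion follows from Theorem \ref{general-th} and (\ref{def-Nt}). $\Box$

\begin{remark}
{\rm Hypothesis (C) can be omitted. It was used only for (\ref{flat}), where $b\geq1$, and this relation follows from either of the other two hypotheses. Indeed, for $r\leq\sigma\leq\tau$, conditions (C1) and (C2) give respectively
\begin{align*}
\eta(\tau)&\leq\eta(\sigma)\leq\frac1\sigma\int_0^\tau\eta(v)dv\leq D_r\frac\tau\sigma\,\eta(\tau),\\
\eta(\sigma)&\leq\eta(\tau)\leq\tau\int_\sigma^\infty\frac{\eta(v)}{v^2}dv\leq D_r\frac\tau\sigma\,\eta(\sigma).
\end{align*}
It suffices to take $r=\min(p,1)$.}
\end{remark}

\begin{remark}
{\rm Fractional noise in time of index $H\in(0,1)$ corresponds to $\eta(\tau)=c_H\tau^{1-2H}$. This density satisfies (C1) if $H\geq1/2$ and (C2) if $H\leq1/2$. The criteria of Theorems \ref{parabolic-th} and \ref{hyperbolic-th} then read
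$$\int_{\bR^d}\frac{\mu(d\xi)}{(1+|\xi|^\beta)^{2H}}<\infty\qquad\mbox{and}\qquad\int_{\bR^d}\frac{\mu(d\xi)}{(1+|\xi|^\beta)^{H+1/2}}<\infty.$$
These are the conditions of \cite{BT10} for $\beta=2$ and $H>1/2$, and of \cite{B11} in general.}
\end{remark}

\end{document}
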